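\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{step}{Step}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\oom}{\bar\omega}
\newcommand{\rot}{e^{\mathrm i\theta}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of stochastic stability]{A short proof of stochastic
stability of Lyapunov exponents and Oseledets splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Froyland, Gonz\'alez-Tokman and Quas
that (i) the Lyapunov exponents and (ii) the Oseledets spaces of a
semi-invertible matrix cocycle are stable under small uniform additive noise.
For (i), we make the amplitude of the noise complex and average over a circle.
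We then deduce (ii) from (i) by a rank one approximation and Markov's
inequality.
\end{abstract}

\maketitle

\section{Introduction}

The Multiplicative Ergodic Theorem (MET) of Oseledets \cite{Oseledets}
describes a stationary product of matrices by finitely many growth rates and
the subspaces on which they are attained. Froyland, Lloyd and Quas \cite{FLQ}
showed that these subspaces can be chosen to form an equivariant splitting as
soon as the base dynamics is invertible, even if the matrices are singular.
This \emph{semi-invertible} setting arises in the study of transfer operators,
whose leading Oseledets spaces are used to locate coherent structures. As the
operators are known only approximately in practice, one would like the
exponents and the spaces to survive small errors.

Carefully chosen errors can collapse the Lyapunov spectrum \cite{Bochi}, but
random ones behave better. Following work of Young \cite{Young} in dimension
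two, Ledrappier and Young \cite{LY} proved that the exponents of a uniformly
invertible cocycle are stable under suitable absolutely continuous noise. Ochs
\cite{Ochs} showed, for invertible matrices, that stability of the exponents
implies stability of the spaces. Froyland, Gonz\'alez-Tokman and Quas
\cite{FGTQ} obtained both conclusions for semi-invertible cocycles with uniform
additive noise, and later treated a class of Hilbert space cocycles with
Gaussian noise \cite{Hilbert}.

The main difficulty is to bound the perturbed exponents from below. In
\cite{LY,FGTQ,Hilbert}, this is done by cutting the orbit into blocks of length
of order $|\log\ep|$, where $\ep$ is the amplitude of the noise. One follows
the fast subspaces through the good blocks, bounds the loss in the bad blocks,
and estimates the cost of joining the blocks together.

In this paper, we prove the theorem of \cite{FGTQ} with no such decomposition.
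Let $h(z)$ be the sum of the top $j$ exponents when the amplitude is a
\emph{complex} number $z$. By subharmonicity, the mean of $h$ over the circle
$|z|=\ep$ is at least $h(0)$. By upper semi-continuity, $h$ is nowhere much
larger than $h(0)$ on a small circle. So $h$ is close to $h(0)$ on most of the
circle, and the only question is whether the real point $z=\ep$ is exceptional.
It is not: factoring a polynomial of degree $j$ shows that multiplying the
noise by $\rot$ gains at most $O(\sqrt{|\theta|})$ per matrix, whatever the
matrices and whatever $\ep$. This argument involves no subspaces, no spectral
gap and no inverses.

The use of subharmonicity to bound Lyapunov exponents from below is due to
Herman \cite{Herman}; see also Craig and Simon \cite{CraigSimon}. From the bad
block estimate in \cite[\S3]{FGTQ} we borrow the idea of changing one matrix at
a time, integrating the noise radially, and factoring a matrix coefficient as a
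polynomial in the radius. There it compares amplitude $\ep$ with amplitude $0$,
and loses a fixed constant per matrix, which is affordable only on rare blocks.
The new point, to our knowledge, is to compare $\ep$ with $\ep\rot$ instead.
The loss is then small enough to be paid at every matrix.

For the Oseledets spaces, we follow the principle that a fast space in the
wrong position must lose volume growth. It goes back to \cite{Ochs}, and was
used in \cite{Hilbert} to replace the fractional linear transformations of
\cite{FGTQ}. Backes and Poletti \cite{BackesPoletti} have a related argument
for continuous semi-invertible cocycles, using exterior powers and adjoints.
Our version needs a single product of fixed length, and one rank one
approximation handles both the fast and the slow space. None of these stability
results is used below: from ergodic theory we need only the MET and standard
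facts such as Birkhoff's theorem.

\subsection{Statements of the main results}

Let $\sigma$ be an invertible ergodic measure-preserving transformation of a
probability space $(\Omega,\PP)$, and let $A\colon\Omega\to M_{d\times d}(\R)$
be measurable, with $\int\log^+\|A\|\,d\PP<\infty$. We refer to
$(\Omega,\PP,\sigma,A)$ as a \emph{semi-invertible cocycle} and write
$A^{(n)}(\om)=A(\sigma^{n-1}\om)\cdots A(\om)$. Matrices always carry the
Euclidean operator norm.

Let $\nu$ be normalized Lebesgue measure on
$U=\{M\in M_{d\times d}(\R)\colon\|M\|\le1\}$. We give
$\bar\Omega=\Omega\times U^\Z$ the measure $\bar\PP=\PP\times\nu^\Z$ and the
transformation $\bar\sigma=\sigma\times\text{shift}$, which is ergodic because
the shift is mixing. For $\oom=(\om,(\Delta_n)_{n\in\Z})$, put
\[
A_\ep(\oom)=A(\om)+\ep\Delta_0 .
\]
Then $(\bar\Omega,\bar\PP,\bar\sigma,A_\ep)$ is again a semi-invertible
cocycle. Functions on $\Omega$ are also regarded as functions on $\bar\Omega$.

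\begin{thm}[Froyland, Gonz\'alez-Tokman and Quas]\label{thm:main}
Let $(\Omega,\PP,\sigma,A)$ be a semi-invertible cocycle with Lyapunov
exponents $\lambda_1>\dots>\lambda_p\ge-\infty$, multiplicities
$d_1,\dots,d_p$ and Oseledets splitting
$\R^d=Y_1(\om)\oplus\dots\oplus Y_p(\om)$. Write $\mu_1\ge\dots\ge\mu_d$ and
$\mu_1^\ep\ge\dots\ge\mu_d^\ep$ for the exponents of $A$ and of $A_\ep$,
repeated according to multiplicity.
\begin{enumerate}[(I)]
\item (Convergence of Lyapunov exponents) For every $k$, we have
$\mu_k^\ep\to\mu_k$ in $[-\infty,\infty)$ as $\ep\to0$.
\item (Convergence in probability of Oseledets spaces) Fix disjoint
neighbourhoods $\mathcal U_1,\dots,\mathcal U_p$ of $\lambda_1,\dots,\lambda_p$
in $[-\infty,\infty)$, and let $Y_i^\ep(\oom)$ be the sum of those Oseledets
spaces of $A_\ep$ whose exponents lie in $\mathcal U_i$. For every $i$, we have
$Y_i^\ep\to Y_i$ in probability as $\ep\to0$.
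\end{enumerate}
\end{thm}

By (I), $Y_i^\ep$ has dimension $d_i$ for small $\ep$. The convergence in (II)
takes place in the Grassmannian, which is compact, so the choice of metric is
immaterial.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} recalls the MET and proves two routine lemmas.
Sections~\ref{sec:exponents} and~\ref{sec:spaces} contain the proofs of parts
(I) and (II) of Theorem~\ref{thm:main}, respectively.

\section{Preliminaries}\label{sec:prelim}

For a real or complex $d\times d$ matrix $M$, let
$\Xi_j(M)=\log\|\Lambda^jM\|$. Then $\Xi_j(M)\le j\log\|M\|$ and
$\Xi_j(MM')\le\Xi_j(M)+\Xi_j(M')$. Every logarithm that we integrate is bounded
above by an integrable function. Its integral is therefore defined in
$[-\infty,\infty)$, and Fubini's theorem, Birkhoff's theorem and the $\limsup$
form of Fatou's lemma apply.

We use the MET in the following form. Part (a) is classical
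\cite[Chapter 3]{Arnold}, and part (b) is from \cite{FLQ}.

\begin{thm}[MET]\label{thm:MET}
For every semi-invertible cocycle there are
$\infty>\mu_1\ge\dots\ge\mu_d\ge-\infty$, taking distinct values
$\lambda_1>\dots>\lambda_p$ with multiplicities $d_1,\dots,d_p$, such that:
\begin{enumerate}[(a)]
\item for each $j$, both $\frac1n\int\Xi_j(A^{(n)})\,d\PP$ and, almost
everywhere, $\frac1n\Xi_j(A^{(n)})$ converge to $\mu_1+\dots+\mu_j$;
\item there is a measurable splitting $\R^d=\bigoplus_iY_i(\om)$ such that,
almost everywhere, $\dim Y_i(\om)=d_i$,
$A(\om)Y_i(\om)\subseteq Y_i(\sigma\om)$, and
$\frac1n\log\|A^{(n)}(\om)y\|\to\lambda_i$ for all non-zero $y\in Y_i(\om)$.
\end{enumerate}
\end{thm}

Fix $j$. For $z\in\C$ with $|z|\le1$, define
\begin{gather*}
A_z^{(n)}(\oom)=\big(A(\sigma^{n-1}\om)+z\Delta_{n-1}\big)\cdots
\big(A(\om)+z\Delta_0\big),\\
h_n(z)=\frac1n\int\Xi_j(A_z^{(n)})\,d\bar\PP,\qquad
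h(z)=\lim_{n\to\infty}h_n(z)=\inf_nh_n(z).
\end{gather*}
The limit exists and equals the infimum by sub-additivity. By
Theorem~\ref{thm:MET}(a), $h(0)=\mu_1+\dots+\mu_j$ and
$h(\ep)=\mu_1^\ep+\dots+\mu_j^\ep$ for $0<\ep\le1$.

\begin{lem}[Semi-continuity]\label{lem:usc}
The functions $h_n$ and $h$ are upper semi-continuous on the closed unit disc,
and have a common finite upper bound.
\end{lem}

\begin{proof}
The map $z\mapsto\Xi_j(A_z^{(n)}(\oom))\in[-\infty,\infty)$ is continuous and is
at most $j\sum_{k=0}^{n-1}\log(1+\|A(\sigma^k\om)\|)$. Hence
$h_n\le j\int\log(1+\|A\|)\,d\PP$, and $h_n$ is upper semi-continuous by
Fatou's lemma. Both properties pass to the infimum.
\end{proof}

The next lemma is needed only in Section~\ref{sec:spaces}. Consider any
semi-invertible cocycle with $\mu_j>\mu_{j+1}$. Its \emph{fast space} $F(\om)$
is the sum of the Oseledets spaces with exponents at least $\mu_j$, and its
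\emph{slow space} $E(\om)$ is the sum of the others. Choose measurable unit
vectors $v(\om)$ and $w(\om)$ spanning the lines $\Lambda^jF(\om)$ and
$\Lambda^j(E(\om)^\perp)$ in $\Lambda^j\R^d$, and write
\[
B_n=\Lambda^jA^{(n)},\qquad v_n=v\circ\sigma^n,\qquad w_n=w\circ\sigma^n.
\]

\begin{lem}[Rank one approximation]\label{lem:rankone}
Suppose that $\mu_j>\mu_{j+1}$, so that $L=\mu_1+\dots+\mu_j$ is finite. Then,
almost everywhere:
\begin{enumerate}[(a)]
\item $B_nv_0\in\R v_n$ and $B_n^Tw_n\in\R w_0$;
\item the matrix $R_n=(B_nv_0)w_0^T/\langle v_0,w_0\rangle$ is well defined,
and
\[
\limsup_{n\to\infty}\tfrac1n\log\|B_n-R_n\|\le L-(\mu_j-\mu_{j+1}).
\]
\end{enumerate}
Moreover, for every $n$,
\begin{equation}\label{eq:volume}
\int\log\|B_nv_0\|\,d\PP=\int\log\|B_n^Tw_n\|\,d\PP=nL.
\end{equation}
\end{lem}

\begin{proof}
The matrix $A^{(n)}(\om)$ maps $F(\om)$ into $F(\sigma^n\om)$ and $E(\om)$ into
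$E(\sigma^n\om)$. Its transpose therefore maps $E(\sigma^n\om)^\perp$ into
$E(\om)^\perp$. This gives (a).

Take a basis $e_1,\dots,e_d$ adapted to the splitting at $\om$, with $e_k$
having exponent $\mu_k$. The products $e_I=\bigwedge_{k\in I}e_k$ with $|I|=j$
form a basis of $\Lambda^j\R^d$, and $e_{\{1,\dots,j\}}$ is a multiple of
$v_0$. Every other $e_I$ has a factor in $E(\om)$, and so is orthogonal to
$w_0$. Hence $\langle v_0,w_0\rangle\ne0$. Now $(B_n-R_n)v_0=0$, while for
$I\ne\{1,\dots,j\}$,
\[
\|(B_n-R_n)e_I\|=\|B_ne_I\|\le\prod_{k\in I}\|A^{(n)}e_k\|.
\]
The right side has growth rate $\sum_{k\in I}\mu_k\le L-(\mu_j-\mu_{j+1})$,
which proves (b).

By (a), $\log\|B_nv_0\|$ and $\log\|B_n^Tw_n\|$ are the Birkhoff sums of
$\log\|B_1v_0\|$ and $\log\|B_1^Tw_1\|$. So for \eqref{eq:volume} it suffices
to show that each, divided by $n$, tends to $L$ in probability. Since $\|B_n\|$
has growth rate $L$, so does $\|R_n\|=\|B_nv_0\|/|\langle v_0,w_0\rangle|$, by
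(b). This deals with the first sum. For the second, computing
$|\langle B_nv_0,w_n\rangle|$ in two ways gives
\[
\|B_nv_0\|\,|\langle v_n,w_n\rangle|=\|B_n^Tw_n\|\,|\langle v_0,w_0\rangle|,
\]
and $\frac1n\log|\langle v_n,w_n\rangle|\to0$ in probability by stationarity.
\end{proof}

\section{Convergence of Lyapunov exponents}\label{sec:exponents}

\begin{proof}[Proof of Theorem~\ref{thm:main}(I)]
It is enough to show that $h(\ep)\to h(0)$ for each $j$. Indeed, if $j=1$ or
$\mu_{j-1}>-\infty$, then $\mu_j^\ep\to\mu_j$ follows by subtracting
consecutive partial sums. Otherwise $\mu_j^\ep\le\mu_{j-1}^\ep\to-\infty$ by
induction. In view of Lemma~\ref{lem:usc}, we may assume that $h(0)>-\infty$,
and need only prove
\begin{equation}\label{eq:liminf}
\liminf_{\ep\to0}h(\ep)\ge h(0).
\end{equation}
Let $K=3d^2j$, and write $\Delta=(\Delta_0,\dots,\Delta_{n-1})$.

\begin{step}
Rotating the noise.
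\end{step}

\begin{lem}\label{lem:rotate}
Let $Q(X_0,\dots,X_{n-1})$ be a complex polynomial in the entries of $n$
matrices of size $d\times d$, of total degree at most $j$ in the entries of
each one. Then for every $\theta\in\R$,
\[
\int\log|Q(\rot\Delta)|\,d\nu^n\le\int\log|Q(\Delta)|\,d\nu^n
+nK\sqrt{|\theta|}.
\]
\end{lem}

\begin{proof}
We may multiply the matrices by $\rot$ one at a time, holding the others fixed,
so it suffices to treat $n=1$. Write $\Delta_0=tH$ with $t=\|\Delta_0\|$. By
the scaling of Lebesgue measure, $t$ is independent of $H$ and has density
$d^2t^{d^2-1}\le d^2$ on $[0,1]$. We prove the inequality conditionally on $H$.

Let $q(s)=Q(sH)$. If $q\equiv0$, both sides are $-\infty$. Otherwise
$q(s)=c\prod_{l=1}^m(s-a_l)$ with $c\ne0$ and $m\le j$. Since
$|\rot t-a|\le|t-a|+|\theta|$ and $\log(1+x)\le\sqrt x$ for $x\ge0$, every
$t\in[0,1]$ other than a root satisfies
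\[
\log|q(\rot t)|\le\log|q(t)|+\sqrt{|\theta|}\sum_{l=1}^m|t-a_l|^{-1/2}.
\]
For any $a\in\C$,
$\int_0^1|t-a|^{-1/2}\,dt\le\int_{-1/2}^{1/2}|s|^{-1/2}\,ds<3$. The sum
therefore has expectation at most $3d^2j=K$.
\end{proof}

\begin{step}
Averaging over a circle.
\end{step}

We claim that for all $n\ge1$, $0<\ep\le1$ and $0<\delta<\pi$,
\begin{equation}\label{eq:circle}
h_n(0)\le\frac\delta\pi\Big(h_n(\ep)+K\sqrt\delta\Big)
+\frac1{2\pi}\int_{\delta<|\theta|\le\pi}h_n(\ep\rot)\,d\theta .
\end{equation}
Fix $\om$, and choose unit vectors $x,y\in\Lambda^j\R^d$ with
$y^T\big(\Lambda^jA^{(n)}(\om)\big)x=\|\Lambda^jA^{(n)}(\om)\|$. Put
\[
Q(X_0,\dots,X_{n-1})=y^T\,\Lambda^j\big(A(\sigma^{n-1}\om)+\ep X_{n-1}\big)
\cdots\Lambda^j\big(A(\om)+\ep X_0\big)\,x.
\]
The entries of each factor are $j\times j$ minors, so Lemma~\ref{lem:rotate}
applies to $Q$. By construction, $\log|Q(0)|=\Xi_j(A^{(n)}(\om))$ and
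\begin{equation}\label{eq:coefficient}
\log|Q(\rot\Delta)|\le\Xi_j\big(A^{(n)}_{\ep\rot}(\oom)\big).
\end{equation}
The logarithm of the modulus of the polynomial $z\mapsto Q(z\Delta)$ satisfies
the sub-mean value inequality. Integrating that inequality over $\Delta$ gives
\[
\Xi_j(A^{(n)}(\om))\le\frac1{2\pi}\int_{-\pi}^\pi
\int\log|Q(\rot\Delta)|\,d\nu^n\,d\theta.
\]
For $|\theta|>\delta$, we bound the inner integral by \eqref{eq:coefficient}.
For $|\theta|\le\delta$, we first use Lemma~\ref{lem:rotate}, and then
\eqref{eq:coefficient} with $\theta=0$. The result is
\[
\Xi_j(A^{(n)}(\om))\le
\frac\delta\pi\left(\int\Xi_j(A_\ep^{(n)})\,d\nu^n+nK\sqrt\delta\right)
+\frac1{2\pi}\int_{\delta<|\theta|\le\pi}
\int\Xi_j\big(A^{(n)}_{\ep\rot}\big)\,d\nu^n\,d\theta.
\]
This no longer involves $x$ or $y$. Integrating over $\om$ and dividing by $n$
yields \eqref{eq:circle}.

\begin{step}
Passing to the limit.
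\end{step}

As the $h_n$ have a common upper bound, Fatou's lemma shows that
\eqref{eq:circle} also holds with $h$ in place of $h_n$. Fix $\delta$. By
Lemma~\ref{lem:usc}, for all small $\ep$ we have $h\le h(0)+\delta^2$ on the
circle $|z|=\ep$, and so
\[
h(0)\le\frac\delta\pi\Big(h(\ep)+K\sqrt\delta\Big)
+\Big(1-\frac\delta\pi\Big)h(0)+\delta^2.
\]
That is, $h(\ep)\ge h(0)-K\sqrt\delta-\pi\delta$. Since $\delta$ can be taken
arbitrarily small, \eqref{eq:liminf} follows.
\end{proof}

\section{Convergence of Oseledets spaces}\label{sec:spaces}

For $0\le i\le p$, let $F_i=\bigoplus_{k\le i}Y_k$ and $E_i=\bigoplus_{k>i}Y_k$,
and define $F_i^\ep$ and $E_i^\ep$ in the same way from the $Y_k^\ep$. By part
(I), we may restrict attention to $\ep$ so small that
$\mu_k^\ep\in\mathcal U_i$ whenever $\mu_k=\lambda_i$. For $0<i<p$ and
$j=d_1+\dots+d_i$, we then have $\mu_j^\ep>\mu_{j+1}^\ep$, and $F_i^\ep$ and
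$E_i^\ep$ are the corresponding fast and slow spaces of $A_\ep$.

\begin{lem}\label{lem:spaces}
For each $0\le i\le p$, we have $F_i^\ep\to F_i$ and $E_i^\ep\to E_i$ in
probability as $\ep\to0$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(II) from Lemma~\ref{lem:spaces}]
Every sequence of amplitudes tending to $0$ has a subsequence along which
$F_i^\ep\to F_i$ and $E_{i-1}^\ep\to E_{i-1}$ almost everywhere. Along this
subsequence, any limit point of $Y_i^\ep=F_i^\ep\cap E_{i-1}^\ep$ is a
$d_i$-dimensional subspace of $F_i\cap E_{i-1}=Y_i$, and so equals $Y_i$. By
compactness of the Grassmannian, $Y_i^\ep\to Y_i$ almost everywhere along the
subsequence. This implies convergence in probability.
\end{proof}

\subsection{Strategy and notation}

The cases $i=0$ and $i=p$ of Lemma~\ref{lem:spaces} are trivial, so fix $0<i<p$
and $j=d_1+\dots+d_i$. Let $B_n$, $R_n$, $v_n$ and $w_n$ be the objects of
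Lemma~\ref{lem:rankone} for $A$, and let $B_n^\ep$, $v_n^\ep$ and $w_n^\ep$ be
those for $A_\ep$. The map $V\mapsto V^\perp$ and the Pl\"ucker map
$V\mapsto\Lambda^jV$ are homeomorphisms of the Grassmannian onto their images.
It is therefore enough to show that $\dist(v_0^\ep,\R v_0)$ and
$\dist(w_0^\ep,\R w_0)$ tend to $0$ in probability. We control them by the
quantities
\[
\rho_n^\ep=\frac{\|B_n^\ep-R_n\|}{\|B_n^\ep\|},\qquad
S_n^\ep=\log\frac{\|B_n^\ep\|}{\|B_n^\ep v_0^\ep\|},\qquad
T_n^\ep=\log\frac{\|B_n^\ep\|}{\|(B_n^\ep)^Tw_n^\ep\|}.
\]
The first is small because of the gap in the unperturbed spectrum. The other
two measure lost volume growth. They are non-negative, and by \eqref{eq:volume}
applied to $A_\ep$, the denominators are almost everywhere non-zero and
\begin{equation}\label{eq:deficit}
\int S_n^\ep\,d\bar\PP=\int T_n^\ep\,d\bar\PP=n\big(h_n(\ep)-h(\ep)\big).
\end{equation}

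\subsection{Proof of Lemma~\ref{lem:spaces}}

By Lemma~\ref{lem:rankone}(a), the range of $R_n$ lies in $\R v_n$, and
$v_n^\ep=\pm B_n^\ep v_0^\ep/\|B_n^\ep v_0^\ep\|$. Hence
\begin{equation}\label{eq:fast}
\dist(v_n^\ep,\R v_n)\le\frac{\|(B_n^\ep-R_n)v_0^\ep\|}{\|B_n^\ep v_0^\ep\|}
\le\rho_n^\ep\exp(S_n^\ep).
\end{equation}
In the same way, since the range of $R_n^T$ lies in $\R w_0$,
\begin{equation}\label{eq:slow}
\dist(w_0^\ep,\R w_0)\le
\frac{\|(B_n^\ep-R_n)^Tw_n^\ep\|}{\|(B_n^\ep)^Tw_n^\ep\|}
\le\rho_n^\ep\exp(T_n^\ep).
\end{equation}

Fix $\tau$ with $0<2\tau<\mu_j-\mu_{j+1}$. Let $\chi>0$, and take any $n$ with
$e^{-n\tau}<\chi$. The left side of \eqref{eq:fast} has the same distribution
as $\dist(v_0^\ep,\R v_0)$, and it can exceed $\chi$ only if
$\rho_n^\ep\ge e^{-2n\tau}$ or $S_n^\ep\ge n\tau$. By \eqref{eq:deficit} and
Markov's inequality,
\[
\bar\PP\big(\dist(v_0^\ep,\R v_0)>\chi\big)\le
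\bar\PP\big(\rho_n^\ep\ge e^{-2n\tau}\big)+\frac{h_n(\ep)-h(\ep)}\tau.
\]
Let $\ep\to0$ with $n$ fixed. Then $B_n^\ep\to B_n$ pointwise,
$\limsup h_n(\ep)\le h_n(0)$ by Lemma~\ref{lem:usc}, and $h(\ep)\to h(0)$ by
part (I). Therefore
\[
\limsup_{\ep\to0}\bar\PP\big(\dist(v_0^\ep,\R v_0)>\chi\big)\le
\PP\left(\frac{\|B_n-R_n\|}{\|B_n\|}\ge e^{-2n\tau}\right)
+\frac{h_n(0)-h(0)}\tau.
\]
The left side does not depend on $n$. As $n\to\infty$, the first term on the
right tends to $0$ by Lemma~\ref{lem:rankone}(b) and Theorem~\ref{thm:MET}(a),
and the second does so because $h_n(0)\to h(0)>-\infty$. Thus
$\dist(v_0^\ep,\R v_0)\to0$ in probability. Using \eqref{eq:slow} and $T_n^\ep$
in place of \eqref{eq:fast} and $S_n^\ep$ gives the same bounds for
$\dist(w_0^\ep,\R w_0)$. This proves Lemma~\ref{lem:spaces}, and with it
Theorem~\ref{thm:main}.\qed

\medskip
We remark that the form of $\nu$ entered only in Lemma~\ref{lem:rotate}. With a
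different constant $K$, the proof applies to any i.i.d.\ noise distributed as
$tH$, where $\|H\|\le1$ and $t\in[0,1]$ is independent of $H$ and has a bounded
density. In particular, $H$ may be a single fixed matrix.

\end{document}
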